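\documentclass[leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\allowdisplaybreaks

\title{Asymptotic stability of boundary conditions\\ for Boussinesq models with varying bathymetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lannes and Rigal asked whether suitable boundary conditions allow a Boussinesq model to recover a wave field from its boundary data, the initial data being unknown. We answer this question for small nonlinear wave fields that do not decay in time, over an arbitrary smooth bottom. For the Boussinesq-Abbott system the answer is negative: some arbitrarily small periodic wave fields are asymptotically stable for no admissible boundary condition, and over a flat bottom two distinct periodic wave fields can have the same incoming Riemann invariants. These invariants nevertheless determine slowly varying wave fields up to any power of the shallowness parameter. For the models with improved dispersion of Madsen-S{\o}rensen type the answer is positive. We give explicit boundary conditions under which small solutions are global and forget their initial data exponentially fast, uniformly in the shallow water limit. Stationary ergodic boundary data then generate a unique stationary sea state.
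\end{abstract}

\section{Introduction}

\subsection{General motivation and objectives}

Coastal waves are recorded by a few buoys or gauges, and the state of the sea between the instruments is never known. A simulation is therefore started from an arbitrary state, driven at the boundary by the measurements, and trusted after a transient. Our aim is to decide when this practice is legitimate for Boussinesq models. In dimensionless variables, we consider for $x\in(0,\ell)$ the family
\begin{equation}\label{B}
\begin{cases}
\zeta_t+q_x=0,\\
(1+\mu d\,\mathcal T)q_t+(q^2/h)_x+h\zeta_x=\beta\mu d\,\partial_x^2(q_t+d\zeta_x),
\end{cases}
\end{equation}
where $\mathcal Tq=-\frac1{3d}\big(d^3(q/d)_x\big)_x-\frac12d''q$. The unknown $U=(\zeta,q)$ consists of the surface elevation and the discharge. The depth at rest $d$ is any smooth positive function on $[0,\ell]$, the total depth is $h=d+\zeta$, and $\mu>0$ is the shallowness parameter.

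The case $\beta=0$ is the Boussinesq-Abbott system studied in \cite{LR}. For smooth waves of amplitude $\eps$ the right-hand side of \eqref{B} is of size $\mu\eps(\eps+\mu)$, like the terms neglected in the derivation of the model, so that all the systems with $\beta\geq0$ have the same formal accuracy. When $d=1$ and $\beta>0$ they are the equations with improved dispersion of Madsen and S{\o}rensen \cite{MS}, whose usual parameter is $\beta=1/15$. When $d$ varies, our slope terms differ from theirs and are chosen so that the linearized system conserves an energy. None of these models has any interior damping.

Let $\nu=-1$ at $x=0$ and $\nu=1$ at $x=\ell$. Up to a normalization, the incoming Riemann invariant of the shallow water equations is
\[
R(U)=\sqrt d\,\big(2\sqrt h-2\sqrt d-\nu q/h\big)=\zeta-\nu q/\sqrt d+O(|U|^2).
\]
Lannes and Rigal \cite[\S3.5]{LR} raised the problem of \emph{asymptotic stability}: can the boundary conditions be chosen so that two solutions with the same boundary data approach each other as $t\to\infty$? Their computations for $\beta=0$ suggest that this happens when $R(U)$ is prescribed. The problem concerns boundary data that persist for all times, for which even global existence was not known.

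\subsection{State of the art and contribution}

For the shallow water equations ($\mu=0$), dissipative boundary conditions stabilize steady and slowly varying flows \cite{BC,HS,Hayat}. Among dispersive models, the KdV-KdV system can be stabilized from the boundary \cite{PR}, and the KdV equation on an interval has a stable response to small periodic boundary forcing \cite{UZ}. In all these examples, short waves reach the boundary quickly.

For the Boussinesq-Abbott system, local well-posedness of the initial boundary value problem was established in \cite{LW} and, with bathymetry and general boundary conditions, in \cite{LR}. Estimates that are uniform in $\mu$ were obtained for related transmission problems in \cite{BLM,BL}, where, as below, time derivatives are controlled first. The short waves of this system have a bounded frequency and hardly move. For linear equations this feature is known to prevent spectral controllability \cite{Micu,CC}. Bronski, Hur and Wester \cite{BHW} showed that it can also make the periodic travelling waves of regularized long wave models spectrally unstable on the line, according to the behavior of a Hill equation. The same mechanism is at work in Section~\ref{sec2}. We prove the following results.

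\begin{itemize}
\item \emph{For $\beta=0$, no admissible boundary condition is asymptotically stable for all small wave fields}, whatever the bottom (Theorem~\ref{thA}). Over a flat bottom there are even two distinct small periodic solutions with the same incoming Riemann invariants (Theorem~\ref{thB}), so that no method can recover every wave field exactly from these data.
\item \emph{For $\beta=0$, the Riemann invariants are asymptotically stable beyond all orders.} Slowly varying solutions with the same data differ by $O(e^{-\gamma t}+\mu^K)$, with $K$ arbitrary (Theorem~\ref{thC}). This agrees with the computations of \cite{LR}.
\item \emph{For every $\beta>0$, exact asymptotic stability holds.} With the boundary conditions \eqref{BC} below, small solutions are global and approach each other exponentially fast (Theorem~\ref{thD}). The rate and the smallness threshold are independent of $\mu\in(0,\mu_0]$.
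\end{itemize}

The linearization of \eqref{B} for $\beta>0$ is a Rayleigh beam under tension. The form of \eqref{BC} and the use of multipliers come from the stabilization of beams and plates \cite{Lagnese,Rao}. The additional difficulties here are the arbitrary coefficients and the singular limit $\mu\to0$, in which the problem becomes quasilinear.

\subsection{Organization of the paper}

The negative results are proved in Section~\ref{sec2}, where periodic solutions are built by using $x$ as the evolution variable, in the spirit of \cite{Kirch}. Section~\ref{sec3} deals with stability beyond all orders. The case $\beta>0$ is treated in Section~\ref{sec4}, which ends with an application to random sea states. These three sections rely on different arguments and can be read separately.

\medbreak\noindent{\bf Notations.}
Integrals are over $(0,\ell)$, and $|\cdot|_2$, $|\cdot|_\infty$ are the Lebesgue norms in $x$. We set
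\[
[v]=v(\ell)-v(0),\qquad |v|_\partial^2=|v(0)|^2+|v(\ell)|^2,\qquad |v|_\mu^2=|v|_2^2+\mu|v_x|_2^2,
\]
and recall that
\begin{equation}\label{trace}
\mu^{1/4}|v|_\infty\leq C|v|_\mu\qquad(0<\mu\leq1).
\end{equation}
One has $\mathcal Tq=-\frac13(dq_x)_x+\tau q$ with $\tau=\frac{(d')^2}{3d}-\frac{d''}6$. Introducing
\[
\rho=\frac1d+\mu\tau,\qquad r=\frac d3+\beta,\qquad\alpha=\beta d,\qquad G=G(x,U)=\frac1d\Big(\frac{\zeta^2}2+\frac{q^2}h\Big),
\]
and dividing its second equation by $d$, we can write \eqref{B} as
\begin{equation}\label{P}
\begin{cases}
\zeta_t+q_x=0,\qquad \rho q_t+P_x=-(d'/d)\,G,\\
P=\zeta+G+\Pi,\qquad \Pi=\mu\big(r\zeta_{tt}-(\alpha\zeta_x)_x\big).
\end{cases}
\end{equation}
The quantity $\Pi$ plays the role of a non-hydrostatic pressure. Finally, we use the weight
\begin{equation}\label{w}
w(x)=\sinh\big(\Lambda(x-\ell/2)\big),
\end{equation}
which satisfies $|w|\leq w'/\Lambda$ on $[0,\ell]$ and $\nu w>0$ at both ends.

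\section{The Boussinesq-Abbott system with general boundary conditions}\label{sec2}

In this section $\beta=0$ and $\mu$ is fixed. As in \cite{LR}, we assume that $1+\mu(\frac14(d')^2-\frac16dd'')>0$ on $[0,\ell]$. We show in \S\ref{s21} that short perturbations obey a Hill equation which ignores the boundary. Periodic solutions are constructed in \S\ref{s22}, and used in \S\ref{s23} and \S\ref{s24} to disprove asymptotic stability.

\subsection{Notations and preliminary results}\label{s21}

For $n\geq1$, let $X^n=H^n(0,\ell)\times H^{n+1}(0,\ell)$, with its usual Hilbert norm, and let $X_0^n$ be the closure of the compactly supported pairs. We consider boundary conditions
\[
\xi_0(U(t,0))=g_0(t),\qquad\xi_\ell(U(t,\ell))=g_\ell(t),
\]
and call them \emph{admissible} if $\xi_0,\xi_\ell$ satisfy the nondegeneracy assumptions of \cite[\S3.1--3.2]{LR}. Each of them may for instance be $\zeta$, $q$ or $R$. We use only the following facts, from \cite[\S3.4]{LR}.

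For smooth boundary data and compatible initial data in $X^n$ with positive depth, there is a unique maximal solution $U\in C^\infty([0,T^*);X^n)$. It is obtained from an ODE
\begin{equation}\label{ODE}
\frac{\rm d}{{\rm d}t}(U,\Xi)=\mathbb F(t,U,\Xi),
\end{equation}
where $\Xi$ collects finitely many functions of the boundary values of $U$ and $U_t$. The initial data enter the compatibility conditions and $\Xi(0)$ only through the boundary values of $\zeta$, $q$ and $q_x$. Apart from the term $q_x$, the field $\mathbb F$ depends on $U$ only through inverses of second order differential operators, applied to smooth functions of $(x,U)$ and followed by at most one derivative.

It follows that $\mathbb F$ is smooth not only on $X^n$ but also on $C^{n-1}\times C^n$. Given a solution $U$ and a small $\varphi\in X^n_0$, we denote by $U^\varphi$ the solution with the same boundary data and with initial data $U(0)+\varphi$. It depends continuously on $\varphi$ in both topologies, on compact time intervals.

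A global solution $U$ is said to be \emph{asymptotically stable in $X^n$} if, for all small enough $\varphi\in X_0^n$, the solution $U^\varphi$ is global and $|U^\varphi(t)-U(t)|_{X^n}\to0$. This is a weak requirement: no rate and no Lyapunov stability are asked for.

For each $x$ we associate with $U$ the equation
\begin{equation}\label{Hill}
z_{tt}+\frac{3}{\mu d^2}\Big(h-\frac{q^2}{h^2}\Big)z=0,
\end{equation}
and denote by $\cM_U(t,x)\in{\rm SL}_2(\R)$ the matrix that maps $(z,z_t)(0)$ to $(z,z_t)(t)$.

\begin{proposition}\label{propHill}
Let $U$ be a solution on $[0,T]$, let $x_1\in(0,\ell)$ and $c\in\R^2$. There is a sequence $\varphi_j\in X_0^n$ with $|\varphi_j|_{X^n}\to|c|$ such that, if the $U^{\varphi_j}$ are defined and bounded in $C([0,T];X^n)$, then
\[
|U^{\varphi_j}(T)-U(T)|_{X^n}\to|\cM_U(T,x_1)c|.
\]
\end{proposition}

\begin{proof}
Take $\psi\in C_c^\infty(\R)$ with $|\psi^{(n+1)}|_{L^2(\R)}=1$, and set
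\[
\psi_j(x)=j^{-n-1/2}\psi(j(x-x_1)),\qquad\varphi_j=(c_1\psi_j',-c_2\psi_j).
\]
Then $\varphi_j\to0$ in $C^{n-1}\times C^n$. By \eqref{ODE}, $U^{\varphi_j}=(\zeta_j,q_j)$ tends to $U$ in $C^1([0,T];C^{n-1}\times C^n)$.

Apply $\partial_x^n$ to the relation $\frac{\mu d}3\zeta_{tt}+\zeta+G=P$, and use the first line of \eqref{P}. Since $1+\partial_\zeta G=(h-q^2/h^2)/d$, the function $\partial_x^n\zeta$ solves \eqref{Hill} with a source term. This source is a smooth function of $x$, of $\partial_x^i\zeta$ for $i\leq n-1$, and of $\partial_x^iq$, $\partial_x^iq_t$ for $i\leq n$. The same holds for $\zeta_j$, and both the sources and the coefficients converge uniformly. As $\partial_x^n\zeta_j$ is bounded in $L^2$, the difference $z_j=\partial_x^n(\zeta_j-\zeta)$ solves \eqref{Hill} up to an error that tends to zero in $C([0,T];L^2)$. Hence
\[
(z_j,\partial_tz_j)(T)=\psi_j^{(n+1)}\,\cM_U(T,\cdot)\,c+o(1)\quad\text{in }L^2.
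\]
We conclude because $\partial_tz_j=-\partial_x^{n+1}(q_j-q)$ and $|\psi_j^{(n+1)}|^2$ concentrates at $x_1$.
\end{proof}

\subsection{Time periodic wave fields}\label{s22}

\begin{proposition}\label{propper}
Let $x_0\in[0,\ell]$, and let $\omega_0>0$ be such that $\mu d(x)j^2\omega_0^2\neq3$ for all $j\in\mathbb N$ and $x\in[0,\ell]$. For $(\eps,\omega)$ near $(0,\omega_0)$ there is a solution of \eqref{B} of period $2\pi/\omega$ with
\[
\zeta(t,x_0)=\eps\,d(x_0)\cos\omega t,\qquad q(t,x_0)=0.
\]
It is a smooth function of $(\eps,\omega,\omega t,x)$ and vanishes for $\eps=0$.
\end{proposition}

\begin{proof}
Let $s=\omega t$, and let $H^k_{\rm per}$, $k\geq1$, be the Sobolev space of $2\pi$-periodic functions of $s$. By assumption, $1+\frac{\mu d(x)}3\omega_0^2\partial_s^2$ is an isomorphism from $H^{k+2}_{\rm per}$ onto $H^k_{\rm per}$. For $(q,P)$ small in $H^{k+1}_{\rm per}\times H^k_{\rm per}$, the implicit function theorem solves
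\begin{equation}\label{constraint}
\Big(1+\frac{\mu d}3\omega^2\partial_s^2\Big)\zeta+G(x,\zeta,q)=P
\end{equation}
by a smooth map $\zeta=Z(x,\omega,q,P)\in H^{k+2}_{\rm per}$. The other equations of \eqref{P} become
\begin{equation}\label{side}
q_x=-\omega\,\partial_sZ,\qquad P_x=-\rho\,\omega\,\partial_sq-(d'/d)\,G(x,Z,q).
\end{equation}
This is a smooth ODE in $H^{k+1}_{\rm per}\times H^k_{\rm per}$, and zero is a solution. Small Cauchy data at $x_0$ therefore give solutions on the whole of $[0,\ell]$. We take $q=0$ and the value of $P$ given by \eqref{constraint} for $\zeta=\eps d(x_0)\cos s$. These data are smooth in $s$, and the flow of \eqref{side} is smooth and commutes with translations in $s$. The solution is thus smooth in all variables.
\end{proof}

\subsection{Failure of asymptotic stability}\label{s23}

\begin{theorem}\label{thA}
Let $\beta=0$ and let the bottom be arbitrary, subject to the assumption of this section.\\
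{\bf i.} For all admissible boundary conditions, all $n\geq1$ and every solution $U\in C^\infty([0,T];X^n)$,
\[
\limsup_{X_0^n\ni\varphi\to0}\ \frac{|U^\varphi(T)-U(T)|_{X^n}}{|\varphi|_{X^n}}\geq1.
\]
In particular, no solution is exponentially stable in $X^n$.\\
{\bf ii.} There are smooth time periodic solutions, arbitrarily small in every $C^k$, which are not asymptotically stable in any $X^n$, for any admissible boundary conditions defined on their range. If the bottom is flat, their period can be taken arbitrarily long.
\end{theorem}

\begin{proof}
A matrix of determinant one has norm at least one. The first point therefore follows from Proposition~\ref{propHill}, applied with $c$ small.

For the second point we use Ince's theorem on the Mathieu equation $z''+(A+B\cos2t)z=0$, see \cite{MW}. For $B\neq0$ and every $m\geq1$, the $m$-th instability interval in $A$ is nonempty, and it shrinks to $m^2$ as $B\to0$. In its interior there are exponentially growing solutions.

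Let $x_0$ be a minimum point of $d$, let $\Omega^2=3/(\mu d(x_0))$ and $\omega_0=2\Omega/m$. The assumption of Proposition~\ref{propper} reads $4j^2d(x)\neq m^2d(x_0)$. It holds for $m=1$, and for all odd $m$ if $d$ is constant. Take $B\neq0$ small and $A$ inside the $m$-th interval. Let $U$ be the solution given by Proposition~\ref{propper} for $\eps=B/A$ and $\omega=2\Omega/\sqrt A$, and let $T=2\pi/\omega$. At $x_0$, equation \eqref{Hill} is $z_{tt}+\Omega^2(1+\eps\cos\omega t)z=0$, which is the above Mathieu equation in the variable $\omega t/2$. The powers of $\cM_U(T,x_0)$ are therefore unbounded.

Suppose that $U$ is asymptotically stable in $X^n$. A small closed ball of $X^n_0$ is then the union of its closed subsets
\[
\big\{\varphi:\ \sup\nolimits_{t\geq0}|U^\varphi(t)-U(t)|_{X^n}\leq N\big\},\qquad N\in\mathbb N.
\]
By Baire's theorem, one of them contains a ball of center $\varphi_0$ and radius $2\delta$. We apply Proposition~\ref{propHill} to $V=U^{\varphi_0}$, with $|c|=\delta$. This gives $|\cM_V(t,x)|\leq2N/\delta$ for all $t\geq0$ and $x\in(0,\ell)$, and by continuity at $x_0$. The inverse matrices satisfy the same bound, since the determinant is one. Finally $V(t)-U(t)\to0$ uniformly, so that for every $j\in\mathbb N$,
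\[
\cM_U(T,x_0)^j=\lim_{i\to\infty}\cM_V\big((i+j)T,x_0\big)\,\cM_V(iT,x_0)^{-1}.
\]
These powers are thus bounded by $(2N/\delta)^2$, a contradiction.
\end{proof}

\subsection{Two wave fields with the same incoming Riemann invariants}\label{s24}

The next result shows that weakening the topology does not restore convergence.

\begin{theorem}\label{thB}
Let $\beta=0$ and $d=1$, with $\mu$ and $\ell$ arbitrary. For every $k\geq2$ there are two distinct smooth solutions of \eqref{B}, periodic in time with a common period and arbitrarily small in $C^k$, whose incoming Riemann invariants coincide at $x=0$ and at $x=\ell$ for all times.
\end{theorem}

\begin{proof}
After a dilation of $t$ and $x$ we may take $\mu=3$. Let $c(x)=\cosh(2x/\sqrt3)$ and $\eta=\pi/\int c$. For small $\delta>0$, set $\sigma=\sqrt{1-\delta^2}$. Let $\bar U$ be given by Proposition~\ref{propper} with $x_0=0$, $\omega_0=2$, $\omega=2\sigma$ and $\eps=\eta\delta^3$. We look for a second solution of twice the period, that is, $2\pi$-periodic in $s=\sigma t$. In this variable, and in all $C^k$ norms,
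\[
(a,b):=\nabla_UG(\bar U)\quad\text{satisfies}\quad a=\eta\delta^3c(x)\cos2s+O(\delta^5),\qquad b=O(\delta^3).
\]
The linearization of \eqref{P} at $\bar U$ is
\begin{equation}\label{linper}
(1+\sigma^2\partial_s^2+a)\zeta+bq=P,\qquad q_x=-\sigma\zeta_s,\qquad P_x=-\sigma q_s.
\end{equation}

\noindent\emph{Step 1: elimination of $\zeta$.} Write $f=f_1+f_\perp$, where $f_1=f_+\cos s+f_-\sin s$ is the first harmonic of $f$. Set $p=P_1/\delta$, $v=\partial_sq_1$ and
\[
y=(p,v,q_\perp,P_\perp)\in\R^4\times H^{k+1}_{{\rm per},\perp}\times H^k_{{\rm per},\perp}.
\]
The first equation of \eqref{linper} splits into
\begin{align*}
\zeta_\perp&=(1+\partial_s^2)^{-1}P_\perp+O\big(\delta^2|y|+\delta^3|\zeta_1|\big)\quad\text{in }H^{k+2}_{\rm per},\\
\big(\delta^2\pm\tfrac12\eta\delta^3c\big)\zeta_\pm&=\delta p_\pm+O\big(\delta^3|y|+\delta^5|\zeta_1|\big).
\end{align*}
It is therefore uniquely solvable, and
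\begin{equation}\label{zetapm}
\zeta_\pm=\big(\delta^{-1}\mp\tfrac12\eta c\big)p_\pm+O(\delta|y|),\qquad\zeta_\perp=(1+\partial_s^2)^{-1}P_\perp+O(\delta^2|y|).
\end{equation}
In particular, the nonlinear equations reduce near $\bar U$ to an ODE in $x$, as in Proposition~\ref{propper}. Each small perturbation $y_0$ of the Cauchy data at $x=0$ defines a $2\pi$-periodic solution $U$. Let $\Phi(\delta,y_0)\in(H^{k+1}_{\rm per})^2$ be the pair of the values of $R(U)-R(\bar U)$ at $x=0$ and $x=\ell$, with their first harmonics multiplied by $\delta$. This map is smooth and $\Phi(\delta,0)=0$. We need a zero of $\Phi$ with $y_0\neq0$.

\smallbreak\noindent\emph{Step 2: the differential of $\Phi$.} By \eqref{linper} and \eqref{zetapm}, the numbers $z_\pm=p_\pm+iv_\pm$ satisfy
\[
\partial_xz_\pm=\frac{i\sigma}\delta z_\pm\mp\frac{i\eta c}4(z_\pm+\overline{z_\pm})+O(\delta|y|),
\]
while $(q_\perp,P_\perp)$ solves, up to $O(\delta|y|)$, the system \eqref{linper} with $a=b=0$ and $\sigma=1$. The only large term generates rotations, so that $|y(x)|\leq C|y_0|$. Multiply the equation by $e^{-i\sigma x/\delta}$. The term $\overline{z_\pm}$ then oscillates, and one integration by parts shows that it contributes $O(\delta|y_0|)$. By the choice of $\eta$,
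\[
z_\pm(\ell)=e^{i(\Theta\mp\pi/4)}z_\pm(0)+O(\delta|y_0|),\qquad\Theta=\sigma\ell/\delta.
\]
The linearization of $R$ is $\zeta-\nu q+O(\delta^2|y|)$, and its first harmonic multiplied by $\delta$ is $p+O(\delta|y|)$. Therefore
\[
D_{y_0}\Phi(\delta,0)=\begin{pmatrix}B_\Theta&0\\0&B_\perp\end{pmatrix}+O(\delta).
\]
The $4\times4$ matrix $B_\Theta$ maps $(p_\pm,v_\pm)$ to $\big(p_\pm,\ p_\pm\cos(\Theta\mp\frac\pi4)-v_\pm\sin(\Theta\mp\frac\pi4)\big)$, whence
\[
\det B_\Theta=\sin(\Theta-\tfrac\pi4)\sin(\Theta+\tfrac\pi4)=-\tfrac12\cos2\Theta.
\]

The operator $B_\perp$ is independent of $\delta$; let us check that it is invertible. On constants it is the map $(q,P)\mapsto(P+q,P-q)$. On the mode $e^{ijs}$ with $|j|\geq2$, one has $q=Ae^{\lambda x}+Be^{-\lambda x}$ and $\zeta=iq_x/j$, with $\lambda=|j|/\sqrt{j^2-1}\in(1,2)$. The norm of the Cauchy data is equivalent to $|j|^{k+1}(|A|+|B|)$. With $\kappa=1+i\lambda/j$, the values of $\zeta-\nu q$ at the two ends are
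\[
\kappa A+\bar\kappa B\qquad\text{and}\qquad-\bar\kappa e^{\lambda\ell}A-\kappa e^{-\lambda\ell}B.
\]
The coefficients are bounded, and the determinant $\bar\kappa^2e^{\lambda\ell}-\kappa^2e^{-\lambda\ell}$ has modulus at least $2\sinh\ell$. The inverse is thus bounded uniformly in $j$.

\smallbreak\noindent\emph{Step 3: bifurcation.} Fix a large integer $m$, and let $\delta$ range over the compact interval on which $m\pi\leq\Theta\leq m\pi+\frac\pi2$. The implicit function theorem solves the $\perp$ components of $\Phi=0$ for $(q_\perp,P_\perp)$. There remains an equation $\phi(\delta,p,v)=0$ in $\R^4$, with $\phi(\delta,0)=0$ and $D_{p,v}\phi(\delta,0)=B_\Theta+O(\delta)$. This Jacobian has determinants of opposite signs at the two ends of the interval. By homotopy invariance of the Brouwer degree, every small sphere centered at the origin contains a zero of $\phi(\delta,\cdot)$ for some $\delta$. We obtain solutions $U\neq\bar U$ with the required boundary values, as close to $\bar U$ in $C^k$ as we wish. They are smooth in $x$, hence in $t$ by \eqref{ODE}. Since $\bar U\to0$ as $m\to\infty$, the theorem is proved.
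\end{proof}

\section{The Boussinesq-Abbott system with boundary conditions on the Riemann invariants}\label{sec3}

The perturbations found above oscillate at a frequency of order $\mu^{-1/2}$, which lies outside the range of validity of the model. We now show that slowly varying solutions do forget their initial data, to very high accuracy. Here $\beta=0$, the boundary conditions are $R(U)=g$ at both ends, and all constants are independent of $\mu$. The linear estimate of \S\ref{s31} is applied to the time derivatives of the solution in \S\ref{s32}.

\subsection{Notations and linear estimate}\label{s31}

For $W=(\zeta,q)\in X^1$ we set
\[
\cR(W)=\mu|W_x|_2^2+\mu^2|q_{xx}|_2^2,\qquad\|W\|^2=|W|_2^2+\cR(W),
\]
and $m=(1+\mu d\,\mathcal T)q=q-\frac\mu3d^2q_{xx}+\mu Lq$, where $L$ is of first order. We also need the multiplier norm $\langle v\rangle=\sup_\psi|v\psi|_2/|\psi|_\mu$. By \eqref{trace},
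\begin{equation}\label{mult}
\langle v\rangle\leq\min\big(|v|_\infty,\ C\mu^{-1/4}|v|_2\big).
\end{equation}
Consider the linear problem
\begin{equation}\label{LA}
\zeta_t+q_x=0,\qquad m_t+(d+a)\zeta_x+bq_x=f,\qquad(\zeta-\nu q/\sqrt d)_{|x=0,\ell}=g.
\end{equation}

\begin{proposition}\label{propLA}
There are $\mu_1,\eps_1,c,C>0$, depending only on $d$ and $\ell$, with the following property. Assume that $\mu\leq\mu_1$ and $|(a,b,a_t,b_t)|_\infty+\langle a_x\rangle+\langle b_x\rangle\leq\eps_1$. For every solution $W\in C^1([0,T];X^1)$ of \eqref{LA} there is a function $\cE(t)$ such that
\begin{gather*}
0\leq\cE\leq C\|W\|^2,\qquad\|W\|^2\leq C\big(\cE+\sqrt\mu\,|g|^2\big),\\
\dot\cE+c\big(\|W\|^2+|W|_\partial^2\big)\leq C\big(\cR(W)+|f|_2^2+|g|^2\big).
\end{gather*}
\end{proposition}

\begin{proof}
The flux of the usual energy has no sign under these boundary conditions, so we work one derivative higher. The function $n=m-b\zeta$ solves $n_t+(d+a)\zeta_x=f-b_t\zeta$. Let
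\[
E=\frac12\int\frac{n^2}{d+a}+\zeta^2+\frac\mu3d^2\zeta_x^2,\qquad M=\int w\,\zeta\,\big(n+\tfrac12b\zeta\big),
\]
with $\Lambda$ in \eqref{w} so large that $(wd)'>0$. Then $|M|\leq CE\leq C\|W\|^2$. Since $m/d=\rho q-\frac\mu3(dq_x)_x$, the elliptic estimate for the Dirichlet problem gives
\[
|q|_\mu+\mu|q_{xx}|_2\leq C\big(|m|_2+\mu^{1/4}|q|_\partial\big).
\]
With the boundary condition and \eqref{trace}, we get $\|W\|^2\leq C(E+\sqrt\mu|g|^2)$.

Let $\mathcal Z=\cR(W)+(\eps_1+\mu)\|W\|^2+|f|_2\|W\|+|g|^2$. The two terms in $\zeta_xq_{xx}$ cancel in the derivative of $E$, and
\[
\dot E=-[\zeta q]+\tfrac12[b\zeta^2]-\int\Big(\tfrac12b_x\zeta^2+\mu\zeta_xLq-\frac{n(f-b_t\zeta)}{d+a}+\frac{a_tn^2}{2(d+a)^2}\Big).
\]
At each end $\nu\zeta q=\sqrt d\,\zeta(\zeta-g)$, so that $\dot E+c|W|_\partial^2\leq C\mathcal Z$. Next,
\begin{align*}
\dot M&=-\int wq_xm-\int w(d+a)\zeta\zeta_x+\int w\zeta\big(f-\tfrac12b_t\zeta\big)\\
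&=\frac12\int\big(w'q^2+(wd)'\zeta^2\big)+\frac\mu6[wd^2q_x^2]+O\big(|W|_\partial^2+\mathcal Z\big),
\end{align*}
and $[wd^2q_x^2]\geq0$. The result follows with $\cE=E-\delta M$, on taking first $\delta$ and then $\eps_1,\mu_1$ small.
\end{proof}

\subsection{Asymptotic stability beyond all orders}\label{s32}

We write $U^{(i)}=\partial_t^iU$ and measure how slowly a solution varies by
\[
A_j(t)=\sum_{i\leq j}\big(|U^{(i)}|_{H^1}+\mu|q^{(i)}_{xx}|_2\big).
\]

\begin{theorem}\label{thC}
There is $\gamma>0$, depending only on $d$ and $\ell$, such that for every $K>0$ one can find $J\in\mathbb N$ and $\mu_0,\eps_0,C>0$ for which the following holds when $\mu\leq\mu_0$ and $\eps\leq\eps_0$.\\
{\bf i.} If $g$ is smooth and $U$ is a maximal solution with $A_{2J}(0)+|g|_{W^{2J,\infty}(\R_+)}\leq\eps$, then $U$ exists up to the time $T_\mu=K|\log\mu|/\gamma$, and $A_J\leq C\eps$ on $[0,T_\mu]$.\\
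{\bf ii.} Let $U$ and $\widetilde U$ be two solutions on $[0,T)$, with $T\leq\infty$, that satisfy $A_J\leq\eps$ and have the same incoming Riemann invariants for $t\geq1$. Then
\[
\|U(t)-\widetilde U(t)\|\leq C\eps\,\big(e^{-\gamma t}+\mu^K\big),\qquad0\leq t<T.
\]
\end{theorem}

\begin{remark}
Let $\widetilde U$ be a wave field for which $A_J$ and the $W^{2J,\infty}$ norm of the boundary data are small. To recover it at a time $t\geq T_\mu$, however large, one starts from rest at time $t-T_\mu$ and switches the data on smoothly during one unit of time. By the theorem, the error at time $t$ is $O(\mu^K)$.
\end{remark}

\begin{proof}
Let $J\geq2$. We write $C_J$ for constants that depend on $J$; the others do not. With $u=q/h$, $a=\zeta-u^2$ and $b=2u$, the momentum equation and the boundary condition read
\begin{equation}\label{NA}
m_t+(d+a)\zeta_x+bq_x=u^2d',\qquad\zeta-\nu q/\sqrt d=g+Q_0(U),
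\end{equation}
where $Q_0$ is smooth and $O(|U|^2)$. Suppose that $A_J\leq\sigma$, with $\sigma$ small in terms of $J$. Then $|q_x|_\infty=|\zeta_t|_\infty\leq C\sigma$. Moreover $m_t=d\rho q_t+\frac\mu3d(d\zeta_{tt})_x$ is the sum of a term $O(\sigma)$ in $L^\infty$ and a term $O(\mu\sigma)$ in $L^2$. By \eqref{NA} the same holds for $\zeta_x$, so that \eqref{mult} gives
\begin{equation}\label{Ux}
\langle\zeta_x\rangle+\langle q_x\rangle\leq C\sigma.
\end{equation}
Thus $a$ and $b$ satisfy the assumption of Proposition~\ref{propLA}.

\smallbreak\noindent\emph{Step 1: commutators.} For $j\leq2J$, $U^{(j)}$ solves \eqref{LA} with
\[
f_j=\partial_t^j(u^2d')-[\partial_t^j,a]\zeta_x-[\partial_t^j,b]q_x,\qquad g_j=\partial_t^j\big(g+Q_0(U)\big).
\]
Up to a bounded coefficient, each term of $f_j$ is a product of at least two factors $U^{(i)}$ whose orders add up to $j$. At most one of the orders exceeds $J$. At most one factor carries a derivative $\partial_x$, and its order is then less than $j$. Let $N_j=\sum_{i\leq j}\|U^{(i)}\|^2$. We use \eqref{Ux} for the term $U^{(j)}U_x$ and the embedding $H^1\subset L^\infty$ for the others, and find
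\[
|f_j|_2\leq C_J\sigma\big(\sqrt{N_j}+A_{j-1}\big),\qquad|g_j|\leq C\eps+C_J\sigma\sum_{i\leq j}|U^{(i)}|_\partial,
\]
with $A_{-1}=0$. Solving \eqref{LA} for the space derivatives gives $A_{j-1}\leq C_J(\sqrt{N_j}+\sum_{i<j}|f_i|_2)$. By induction, and since $q_{xx}^{(j-1)}=-\zeta_x^{(j)}$,
\begin{equation}\label{comm}
A_{j-1}^2\leq C_JN_j,\qquad|f_j|_2^2\leq C_J\sigma^2N_j,\qquad\cR(U^{(j-1)})\leq C_J\mu N_j,
\end{equation}
the last inequality being for $j\geq1$.

\smallbreak\noindent\emph{Step 2: proof of the first point.} Let $\cE_j$ be given by Proposition~\ref{propLA} for $U^{(j)}$. For weights $1\geq\lambda_0\geq\dots\geq\lambda_{2J}>0$, set $\cF=\sum\lambda_j\cE_j$ and $\cN=\sum\lambda_j\|U^{(j)}\|^2$. As the weights do not increase, the terms in $\sigma^2$ can be absorbed. We get $\cF\leq C\cN$, $\cN\leq C\cF+C_J\eps^2$ and
\begin{equation}\label{chain}
\dot\cF+\frac c2\,\cN\leq C\sum_{j\leq2J}\lambda_j\cR(U^{(j)})+C_J\eps^2.
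\end{equation}
We first take all weights equal to one and use $\cR(W)\leq\|W\|^2$. This gives $N_{2J}\leq C_J\eps^2e^{C_0t}$, with $C_0$ independent of $J$.

We then take $\lambda_j=\min(1,\mu^{(j-J-1)/2})$. For $j<2J$ one has $\lambda_j\cR(U^{(j)})\leq C_J\sqrt\mu\,\cN$ by \eqref{comm}, and these terms are absorbed in \eqref{chain} for small $\mu$. The last term is at most $\mu^{(J-1)/2}N_{2J}$. Hence
\[
A_J^2\leq C_JN_{J+1}\leq C_J\cN\leq C_J\eps^2\big(1+\mu^{(J-1)/2}e^{C_0t}\big).
\]
Choose $J\geq1+2C_0K/\gamma$, with $\gamma$ as in Step 3. For $t\leq T_\mu$ the bound $A_J\leq\sigma$ then improves to $A_J\leq C_J\eps\leq\sigma/2$. It also bounds the time derivative of $(U,\Xi)$ in \eqref{ODE}, so that the solution can be continued. A continuity argument concludes.

\smallbreak\noindent\emph{Step 3: proof of the second point.} For $t\geq1$ the difference $W=U-\widetilde U$ solves \eqref{LA} with the coefficients of $U$. By \eqref{Ux} for $\widetilde U$, its data satisfy $|f|_2\leq C\eps\|W\|$ and $|g|\leq C\eps|W|_\partial$. The equations also give $\cR(W)\leq C\mu(\|W_t\|^2+\|W\|^2)$. Thus $\cE$ is equivalent to $\|W\|^2$, and
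\[
\dot\cE+3\gamma\cE\leq C\mu\|W_t\|^2
\]
for some $\gamma>0$ that depends only on $d$ and $\ell$. For $t\geq2$, Taylor's formula on $[t-\mu^{1/4},t]$ and the bound on $\partial_t^JW$ yield the interpolation inequality
\[
\|W_t(t)\|\leq C_J\Big(\mu^{-1/4}\sup_{[t-1,t]}\|W\|+\eps\mu^{(J-1)/4}\Big).
\]
If also $J\geq4K$, we obtain
\[
\dot\cE+3\gamma\cE\leq C_J\sqrt\mu\sup_{[t-1,t]}\cE+C_J\eps^2\mu^{2K}.
\]
Let $\phi=C'\eps^2(e^{-2\gamma t}+\mu^{2K})$, with $C'$ so large that $\cE<\phi$ on $[1,2]$. At a first time where $\cE=\phi$, we would have $\dot\cE\geq\dot\phi\geq-2\gamma\phi$, and therefore $\gamma\leq C_J\sqrt\mu\,e^{2\gamma}+C_J/C'$. This is false for $\mu$ small and $C'$ large, so that $\cE\leq\phi$.
\end{proof}

\section{Boussinesq models with improved dispersion}\label{sec4}

We now fix $\beta>0$ and take $\mu$ small. The system is of higher order and needs two conditions at each end. We propose
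\begin{equation}\label{BC}
R(U)+\Pi=g,\qquad\zeta_t+\nu\sqrt d\,\zeta_x=k\qquad(x=0,\ell).
\end{equation}
The first condition prescribes the incoming Riemann invariant corrected by the non-hydrostatic pressure. The second is a radiation condition on the elevation. The first can also be written
\[
P-\nu q/\sqrt d=g+Q(U),
\]
with $Q$ smooth and $O(|U|^2)$. The local theory is given in \S\ref{s41}, the key linear estimate in \S\ref{s42}, the main theorem in \S\ref{s43} and its statistical consequences in \S\ref{s44}.

\subsection{Local well-posedness and compatibility conditions}\label{s41}

Let $\mathfrak m(q,\psi)=\int\rho q\psi+\mu rq_x\psi_x$, and endow $\cH=H^1\times H^1$ with the squared norm $\int(\zeta^2+\mu\alpha\zeta_x^2)+\mathfrak m(q,q)$. A solution is called \emph{strong} if it belongs to $C^1(\cH)\cap C(H^2\times H^2)$. Then $P\in C(H^1)$ by \eqref{P}, so that \eqref{BC} makes sense. The momentum equation and the first boundary condition are together equivalent to
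\begin{equation}\label{weak}
\mathfrak m(q_t,\psi)=\int\big(\zeta-\mu(\alpha\zeta_x)_x\big)\psi_x+\int G\Big(\psi_x-\frac{d'}d\psi\Big)-\Big[\Big(g+\frac{\nu q}{\sqrt d}+Q\Big)\psi\Big]
\end{equation}
for all $\psi\in H^1$. Define $\mathcal A(\zeta,q)=(-q_x,v)$, where $\mathfrak m(v,\psi)$ is the first integral in \eqref{weak}, on the domain
\[
D(\mathcal A)=\{(\zeta,q)\in H^2\times H^2:\ q_x=\nu\sqrt d\,\zeta_x\text{ at }x=0,\ell\}.
\]
One has $(\mathcal AU,U)_{\cH}=-\mu[\alpha\zeta_xq_x]\leq0$. Given $(f_1,f_2)\in\cH$, the Lax-Milgram theorem provides $q\in H^2$ such that, with $\zeta=f_1-q_x$,
\[
\mathfrak m(q-f_2,\psi)=\int\big(\zeta\psi_x+\mu\alpha\zeta_x\psi_{xx}\big)-\mu\sum_{x=0,\ell}\frac\alpha{\sqrt d}\,q_x\psi_x\qquad\text{for all }\psi\in H^2.
\]
Taking $\psi_x$ with compact support shows that $\zeta\in H^2$. General $\psi$ then give $U\in D(\mathcal A)$ and $(1-\mathcal A)U=(f_1,f_2)$. Hence $\mathcal A$ generates a contraction semigroup.

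Let $g,k$ be smooth. We remove $k$ by subtracting from $U$ a smooth pair $(\phi_x,-\phi_t)$ with $\phi_x=0$ and $\nu\sqrt d\,\phi_{xx}=k$ at both ends. The problem becomes $\dot V=\mathcal AV+\mathcal G(t,V)$, where $\mathcal G$ is smooth with values in $\cH$ as long as $h>0$. By \cite[\S6.1]{Pazy}, data in $\cH$ with positive depth have a unique mild solution. It depends continuously on them and persists while it is bounded in $\cH$ with $h$ bounded away from zero. It is strong if $V(0)\in D(\mathcal A)$.

We call the data \emph{compatible} if $V$, $\dot V$ and $\ddot V$, computed at $t=0$ from the equation, lie in $D(\mathcal A)$. The same result, applied to the differentiated equations, then shows that $U$, $U_t$ and $U_{tt}$ all have the regularity of strong solutions. The rest state is compatible with any boundary data that vanish near $t=0$.

\subsection{A uniform Lyapunov functional}\label{s42}

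From now on, constants depend only on $\beta$, $d$ and $\ell$. We consider the linear problem for $W=(\zeta,q)$,
\begin{equation}\label{LM}
\begin{cases}
\zeta_t+q_x=0,\qquad\rho q_t+P_x=f,\\
P=(1+a)\zeta+bq+\mu\big(r\zeta_{tt}-(\alpha\zeta_x)_x\big),\\
P-\nu q/\sqrt d=g,\qquad\zeta_t+\nu\sqrt d\,\zeta_x=k\qquad(x=0,\ell),
\end{cases}
\end{equation}
with $f\in C(L^2)$, and we set $\cS=|f|_2^2+|g|^2+\mu|k|^2$.

\begin{proposition}\label{propLM}
There are $\mu_0,\eps_1,c,C>0$ with the following property. Assume that $\mu\leq\mu_0$ and that $a,b$ have $C^1$ norm at most $\eps_1$ in $(t,x)$. For every strong solution of \eqref{LM} there is a function $\cE(t)$ such that
\[
c|W|_\mu^2\leq\cE\leq C|W|_\mu^2,\qquad\dot\cE+c\big(|W|_\mu^2+|W|_\partial^2\big)\leq C\cS.
\]
\end{proposition}

\begin{proof}
Set $Z^2=|W|_\mu^2+|\zeta|_\partial^2$ and $D=|q|_\partial^2+\mu|q_x|_\partial^2$. The boundary conditions give $|P|_\partial^2+\mu|\zeta_x|_\partial^2\leq C(D+\cS)$. We denote by $\cO$ any quantity bounded in absolute value by
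\[
C_\Lambda\Big((\eps_1+\mu^{1/4})Z^2+Z\sqrt{D+\cS}+D+\cS\Big).
\]
The parameter $\Lambda$ of \eqref{w} is chosen in Step 4, and $\eps_1,\mu_0$ are small in terms of $\Lambda$.

\smallbreak\noindent\emph{Step 1: energy.} Let $E=\frac12\mathfrak m(q,q)+\frac12\int\big((1+a)\zeta^2+\mu\alpha\zeta_x^2\big)$. Multiplying the second equation by $q$, we find
\[
\dot E=-[Pq]+\mu[\alpha\zeta_x\zeta_t]+\tfrac12[bq^2]+\int\big(fq+\tfrac12a_t\zeta^2-\tfrac12b_xq^2\big).
\]
At both ends, $\nu Pq=q^2/\sqrt d+\nu gq$ and $\nu\zeta_x\zeta_t=(k\zeta_t-\zeta_t^2)/\sqrt d$. Hence
\begin{equation}\label{en}
\dot E+cD\leq C\eps_1Z^2+Z\sqrt{\cS}+C\cS.
\end{equation}

\smallbreak\noindent\emph{Step 2: two multipliers.} Let $M_1=\mathfrak m(q,w\zeta)-\frac12\int bw\zeta^2$. The equations give
\begin{align*}
\mathfrak m(q_t,w\zeta)&=\int fw\zeta-[Pw\zeta]+\int\big((1+a)\zeta+bq-\mu(\alpha\zeta_x)_x\big)(w\zeta)_x,\\
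\mathfrak m(q,w\zeta_t)&=\frac12\int\big((\rho w)'q^2+\mu(r'w-rw')q_x^2\big)-\frac12\big[\rho wq^2+\mu rwq_x^2\big].
\end{align*}
In the first line, integrations by parts yield
\begin{align*}
\int(1+a)\zeta(w\zeta)_x&=\frac12[w\zeta^2]+\frac12\int w'\zeta^2+\cO,\\
\int bq(w\zeta)_x&=\int bw\zeta\zeta_t+\cO,\\
-\mu\int(\alpha\zeta_x)_x(w\zeta)_x&=\frac\mu2\int(3\alpha w'-\alpha'w)\zeta_x^2+\cO.
\end{align*}
Therefore, with $I=\frac12\int w(\rho'q^2+\mu r'q_x^2-\mu\alpha'\zeta_x^2)$,
\begin{equation}\label{M1}
\dot M_1=\frac12\int w'\big(\rho q^2+\zeta^2-\mu rq_x^2+3\mu\alpha\zeta_x^2\big)+\frac12[w\zeta^2]+I+\cO.
\end{equation}
To correct the sign of the term in $q_x^2$ we use $M_2=\mu\int w'r\zeta\zeta_t$. Multiplying the equation for $P$ by $w'\zeta$, we get
\begin{equation}\label{M2}
\dot M_2=\int w'\big(\mu rq_x^2-\zeta^2-\mu\alpha\zeta_x^2+P\zeta\big)+\cO.
\end{equation}

\smallbreak\noindent\emph{Step 3: positivity of the pressure.} Let $\theta=\alpha\rho/r=\beta/(\beta+d/3)+O(\mu)$. Because $\beta>0$, there is $\eta>0$ such that $2\eta\leq\theta\leq1-\eta$. We claim that
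\begin{equation}\label{pos}
\int w'P\zeta\geq\int w'\theta\zeta^2+\cO.
\end{equation}
Set $p=P-\theta\zeta$ and $Y=rq_t+\alpha\zeta_x$, which both belong to $H^1$. The equations for $q_t$ and $P$ become
\[
Y=\frac r\rho\big(f-p_x-\theta'\zeta\big),\qquad(1-\theta)\zeta=p+\mu Y_x-\mu r'q_t-a\zeta-bq.
\]
Let $Z_1=Z+|p|_\mu+\sqrt{D+\cS}$, so that $|p|_\partial\leq CZ_1$. The first relation gives $\sqrt\mu(|Y|_2+|q_t|_2)\leq CZ_1$, and the second then gives $\mu|Y_x|_2\leq CZ_1$. By \eqref{trace}, $\mu|Y|_\partial\leq C\mu^{1/4}Z_1$. We multiply the second relation by $\chi p$, with $\chi=w'/(1-\theta)$, and obtain
\begin{align*}
\int w'p\zeta&=\int\chi p^2-\mu\int Y(\chi p)_x+\mu[\chi pY]-\int\chi p\,(\mu r'q_t+a\zeta+bq)\\
&\geq\int\chi\Big(p^2+\mu\frac r\rho p_x^2\Big)-C_\Lambda(\eps_1+\mu^{1/4})Z_1^2.
\end{align*}
The last integral absorbs the contribution of $|p|_\mu$ to $Z_1$, which proves \eqref{pos}.

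\smallbreak\noindent\emph{Step 4: conclusion.} Let $M=M_1+\frac{1+\eta}2M_2$. Since $(1+\eta)\theta-\eta\geq\eta$, we deduce from \eqref{M1}, \eqref{M2} and \eqref{pos} that
\[
\dot M\geq\frac12\int w'\big(\rho q^2+\eta\zeta^2+\eta\mu rq_x^2+(2-\eta)\mu\alpha\zeta_x^2\big)+\frac12[w\zeta^2]+I+\cO.
\]
As $|w|\leq w'/\Lambda$, we can fix $\Lambda$, independently of $\mu$, so that $|I|$ is at most half of the first term. Moreover $[w\zeta^2]\geq c|\zeta|_\partial^2$. For $\eps_1,\mu_0$ small it follows that $\dot M\geq cZ^2-C(D+\cS)$. We also have $|M|\leq C|W|_\mu^2$. In view of \eqref{en}, the function $\cE=E-\delta M$ has the required properties if $\delta$ is small and $\eps_1$ is small compared with $\delta$.
\end{proof}

\subsection{Global well-posedness and asymptotic stability}\label{s43}

We are now ready for the main positive result. For a solution $U$ we set
\[
\cN(t)=\sum_{j\leq2}|\partial_t^jU|_\mu,\qquad\cK(t)=|U|_\infty+|U_x|_\infty+|U_t|_{H^1}.
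\]

\begin{theorem}\label{thD}
Let $\beta>0$ and let $d$ be any smooth positive function on $[0,\ell]$. There are $\mu_0,\eps_0,\eps_*,\gamma,C>0$, depending only on $\beta$, $d$ and $\ell$, such that the following holds for \eqref{B}, \eqref{BC} whenever $0<\mu\leq\mu_0$. Call a strong solution \emph{small} if its $C^1$ norm in $(t,x)$ is at most $\eps_*$.\\
{\bf i.} If $g,k$ are smooth, the data are compatible and
\[
\eps:=\cN(0)+\cK(0)+|(g,k)|_{W^{2,\infty}(\R_+)}\leq\eps_0,
\]
then the solution is global and small, and $\cN(t)+\cK(t)\leq C\eps$ for all $t\geq0$.\\
{\bf ii.} Let $U$ be a small solution with data $(g,k)$. Let $\widetilde U$ be a small solution with data $(\widetilde g,\widetilde k)$ and with a source $f\in C(L^2)$ added to the momentum equation in \eqref{P}. Then $W=U-\widetilde U$ satisfies
\begin{equation}\label{ISS}
|W(t)|_\mu^2\leq Ce^{-2\gamma t}|W(0)|_\mu^2+C\int_0^te^{-2\gamma(t-s)}\big(|f|_2^2+|g-\widetilde g|^2+\mu|k-\widetilde k|^2\big)\,{\rm d}s.
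\end{equation}
In particular, two small solutions with the same boundary data approach each other exponentially fast.\\
{\bf iii.} Let $U$ be as in the first point, and let $V(0)\in\cH$ satisfy $|V(0)-U(0)|_\mu\leq\eps_0\mu^{3/4}$, with no compatibility condition. Then the mild solution $V$ with the same boundary data is global, and
\[
|V(t)-U(t)|_\mu\leq Ce^{-\gamma t}|V(0)-U(0)|_\mu.
\]
\end{theorem}

\begin{proof}
\emph{Proof of ii.} The difference $W$ solves \eqref{LM} with
\[
(a,b)=\int_0^1\nabla_UG(x,\widetilde U+sW)\,{\rm d}s,
\]
whose $C^1$ norm is $O(\eps_*)$. Its source is $-f-(d'/d)(a,b)\cdot W$, and its boundary data are $g-\widetilde g+Q(U)-Q(\widetilde U)$ and $k-\widetilde k$. The terms that depend on $W$ contribute at most $C\eps_*^2(|W|_2^2+|W|_\partial^2)$ to $\cS$. For small $\eps_*$ they are absorbed in Proposition~\ref{propLM}, and \eqref{ISS} follows from Gronwall's lemma.

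\smallbreak\noindent\emph{Proof of i.} Let $\overline\cK(t)=\sup_{[0,t]}\cK$, and suppose that $\overline\cK\leq\sigma$ for a small constant $\sigma$. For $j\leq2$ we write
\[
\partial_t^jG=(a,b)\cdot\partial_t^jU+G_j.
\]
Here $(a,b)=\int_0^1\nabla_UG(x,sU)\,{\rm d}s$ if $j=0$, and $(a,b)=\nabla_UG(x,U)$ otherwise; these coefficients are $O(\sigma)$ in $C^1$. The remainders are $G_0=G_1=0$ and $G_2=\nabla_U^2G\,(U_t,U_t)$, so that $|G_j|_{H^1}\leq C\cK^2$. The function $\partial_t^jU$ solves \eqref{LM} with pressure $\partial_t^jP-G_j$, source $-\partial_xG_j-(d'/d)\partial_t^jG$, and boundary data $\partial_t^j(g+Q)-G_j$ and $\partial_t^jk$. Thus
\[
\cS\leq C(\eps^2+\cK^4)+C\sigma^2\big(|\partial_t^jU|_2^2+|\partial_t^jU|_\partial^2\big),
\]
and Proposition~\ref{propLM} gives
\begin{equation}\label{N}
\cN\leq C\big(\eps+\overline\cK^2\big).
\end{equation}

It remains to bound $\cK$ uniformly in $\mu$, despite the boundary layers. By \eqref{P} and \eqref{BC}, $y=\alpha\zeta_x$ solves
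\begin{equation}\label{ell}
y/\alpha-\mu y_{xx}=H_0+\sqrt\mu\,\partial_xH_1,\qquad y_{|x=0,\ell}=\nu\alpha(k-\zeta_t)/\sqrt d,
\end{equation}
where $H_0=-\rho q_t-(dG)_x/d$ and $H_1=\sqrt\mu\,rq_{xt}=-\sqrt\mu\,r\zeta_{tt}$. We split $y$ into three parts. The part $y_0$ due to $H_0$ satisfies $|y_0|_2\leq C|H_0|_2$, and $|y_0|_\infty\leq C|H_0|_\infty$ by the maximum principle. The part $y_1$ due to $H_1$ satisfies $|y_1|_\mu\leq C|H_1|_2$. The part due to the boundary values is bounded pointwise by $|y|_\partial(e^{-cx/\sqrt\mu}+e^{-c(\ell-x)/\sqrt\mu})$. Consequently,
\begin{align}
|y|_2&\leq C\big(|H_0|_2+|H_1|_2+\mu^{1/4}|y|_\partial\big),\label{ell2}\\
|y|_\infty&\leq C\big(|H_0|_\infty+\mu^{-1/4}|H_1|_2+|y|_\partial\big).\label{ellinf}
\end{align}
We apply \eqref{ell2} to the time derivative of \eqref{ell}. One has $|\partial_tH_0|_2\leq C(\cN+\cK^2)$ and $|\partial_tH_1|_2\leq C|q_{tt}|_\mu$, while $\mu^{1/4}|\zeta_{tt}|_\partial\leq C\cN$ by \eqref{trace}. Together with $q_{xt}=-\zeta_{tt}$, this gives
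\[
|U_t|_{H^1}\leq C(\eps+\cN+\cK^2).
\]
The same bound follows for $|q_t|_\infty$ and for $|q_x|_\infty=|\zeta_t|_\infty$. Since $|H_1|_2\leq C\sqrt\mu\,\cN$, it then holds for $|\zeta_x|_\infty$ by \eqref{ellinf}, and finally for $|U|_\infty\leq C(|U|_2+|U_x|_\infty)$. With \eqref{N}, we arrive at $\overline\cK\leq C\eps+C\overline\cK^2$. For $\sigma$ small and then $\eps_0$ small, this improves the assumption to $\overline\cK\leq2C\eps\leq\sigma/2$. The bounds therefore hold on the whole interval of existence, which is $\R_+$ by \S\ref{s41}.

\smallbreak\noindent\emph{Proof of iii.} Suppose first that $V$ is strong, and let $W=V-U$. As long as $\mu^{-3/4}|W|_\mu\leq\sigma$, we have $G(V)-G(U)=\nabla_UG(U)\cdot W+G_*$, where by \eqref{trace}
\[
|G_*|_{H^1}\leq C|W|_\infty|W|_{H^1}\leq C\mu^{-3/4}|W|_\mu^2\leq C\sigma|W|_\mu.
\]
Treating $G_*$ like $G_2$ above, we get $\cS\leq C(\eps_0+\sigma)^2(|W|_\mu^2+|W|_\partial^2)$. Proposition~\ref{propLM} gives the exponential decay, which in turn preserves the assumption on $W$ if $\eps_0$ is small compared with $\sigma$. The initial data of strong solutions are dense in $\cH$, and the general case follows by continuous dependence.
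\end{proof}

\begin{remark}
The estimate \eqref{ISS} compares the computation with any wave field that is consistent with the model, and its constants do not grow in time. Let $\widetilde U$ be smooth and $O(\eps)$ together with enough derivatives. Suppose that it satisfies the mass equation, and the momentum equation up to the usual residual $O(\mu\eps(\eps+\mu))$; a solution of the Boussinesq-Abbott system with such bounds is an example. Start $U$ from rest and switch on the data $(\widetilde g,\widetilde k)$ of $\widetilde U$ during one unit of time. Then, for as long as $\widetilde U$ obeys these bounds,
\[
|U(t)-\widetilde U(t)|_\mu\leq C\eps\big(e^{-\gamma t}+\mu\eps+\mu^2\big).
\]
If only the Riemann invariants are measured, one may take $g=R(\widetilde U)$ and $k=\dot g$ for $t\geq1$. The additional error is $O(\mu\eps+\sqrt\mu\,\eps^2)$.
\end{remark}

\subsection{Periodic and random sea states}\label{s44}

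The statistical study of waves generated by random boundary data, a goal put forward in \cite{LR}, requires that the statistics exist and do not depend on the initial state.

\begin{corollary}
Under the assumptions of Theorem~\ref{thD}, there is $\eps_2>0$, independent of $\mu$, with the following property. For all smooth data with $|(g,k)|_{W^{2,\infty}(\R)}\leq\eps_2$ there is a unique small solution $U^*$ defined for all $t\in\R$. It attracts exponentially every small solution $U$ on $\R_+$ with the same boundary data. If the data are periodic, then $U^*$ is periodic with the same period. If they form a stationary ergodic process, so does $U^*$, and for every bounded uniformly continuous $\Psi:\cH\to\R$ one has, almost surely and for all such $U$,
\[
\frac1T\int_0^T\Psi(U(t))\,{\rm d}t\ \longrightarrow\ \mathbb E\,\Psi(U^*(0))\qquad(T\to\infty).
\]
\end{corollary}

\begin{proof}
Let $U_n$ start from rest at time $-n$, the data being switched on smoothly during one unit of time. By \eqref{ISS}, the sequence $U_n$ converges in $C_{\rm loc}(\R;\cH)$. Since $\partial_t^2U_n$ is bounded in $\cH$, it converges in $C^1_{\rm loc}(\R;\cH)$. By the equation it also converges in $C_{\rm loc}(\R;H^2\times H^2)$, because the graph norm of $\mathcal A$ is equivalent to the $H^2\times H^2$ norm. The limit $U^*$ is a small solution.

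Attraction follows from \eqref{ISS}. Letting the initial time tend to $-\infty$ in \eqref{ISS} proves uniqueness. It also shows that $U^*(0)$ is a continuous function of the data, for locally uniform convergence. By uniqueness, the map $(g,k)\mapsto U^*$ commutes with time translations, and so it preserves periodicity, stationarity and ergodicity. The last assertion follows from Birkhoff's theorem for $U^*$ and the convergence of $U-U^*$ to zero.
\end{proof}

\section{Conclusion and perspectives}

Whether a wave field can be reconstructed from boundary data depends on the model as well as on the boundary conditions. In the Boussinesq-Abbott system, short waves behave like oscillators attached to each point of the domain, and a persistent wave field can excite them parametrically out of reach of the boundary. Exact asymptotic stability is then impossible, although the Riemann invariants achieve it up to any power of $\mu$ for slowly varying solutions. Every positive value of $\beta$ makes the short waves propagate, and exponential stability then holds for all times.

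Several questions remain open. Our positive results concern small amplitudes and small $\mu$. In Theorem~\ref{thC}, slow variation is propagated over a time of order $|\log\mu|$, which suffices for reconstruction but is probably far from optimal. The pairs of solutions of Theorem~\ref{thB} have been constructed only over a flat bottom. It would also be of interest to extend Theorem~\ref{thD} to two horizontal dimensions, where the topography can trap waves, and to fully nonlinear models.

\end{document}
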